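# Analyticity of Entropy Rates of Hidden Markov Models Without Strong Mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entropy and relative entropy rates of a hidden Markov model on a general state space are shown to be analytic wherever its optimal filter is uniformly stable in a weighted norm. This removes the strong mixing and bounded density conditions from the theorems of Tadić and Doucet, and the data may be any stationary process satisfying a moment condition. The results cover Gaussian channels with peak-limited Markov inputs, as well as untruncated dynamic probit and Student-$t$ stochastic volatility models. A converse is also proved: in the unweighted setting, uniform forgetting is necessary for analyticity to persist under random restarts and analytic perturbations.

## I. Introduction

A hidden Markov model consists of an unobserved Markov chain and a sequence of noisy measurements of it. Its entropy rate is the long-run uncertainty per measurement. Its relative entropy rate with respect to given data is, up to a sign and a constant, the limit of the average log-likelihood. Neither rate has a closed form in general.

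For finitely many states, analyticity of these rates in the parameters was proved by Han and Marcus [2], [3] and by Tadić [4]. For continuous states, the strongest results known to us are those of Tadić and Doucet [1]. They require a two-sided mixing condition, uniformly bounded posterior densities, and data generated by a uniformly ergodic hidden Markov model. The mixing condition already fails for a Gaussian autoregression, so [1] treats state-space models only after truncating both the states and the observations. The restriction matters for recursive maximum likelihood estimation, where analyticity supplies the Łojasiewicz inequalities behind the error bounds. That analysis is carried out under mixing in [5], which leaves the non-mixing case open.

This paper proves analyticity under a stability condition on the filter at one real parameter value (Theorems 2.1 and 2.2). These theorems contain the two main theorems of [1]. The condition holds if the kernels become mixing once a part of arbitrarily small weighted norm is discarded (Theorem 2.3), which allows unbounded state and observation spaces. In the unweighted setting, the condition is also necessary in a robust sense (Theorem 2.4).

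Several ideas are borrowed.

- Continuing a contracting filter to complex parameters is the method of [1]–[4]. It has precursors for Lyapunov exponents in Ruelle [6] and Peres [7].
- For finite states and alphabets, [2] already shows that contraction at one parameter value suffices. The bound on the mass of the complex likelihood in our proof of Theorem 2.2 follows that paper.
- The two-copy coupling in Lemma 5.1 comes from Kleptsyna and Veretennikov [8] and Douc et al. [9]; see [10] for blocks of observations. The closest result to Theorem 2.3 is Whiteley's [11], which gives weighted stability under multiplicative drift and local Doeblin conditions.
- The converse is in the spirit of complete analyticity [12] and of Mañé's perturbation arguments [13].

Section II states the results, and Sections III and IV give examples. Sections V–VIII contain the proofs. Appendix 1 shows that a one-sided Doeblin condition is insufficient, and Appendix 2 recovers the theorems of [1].

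## II. Main Results

Let $\mathcal X,\mathcal Y$ be standard Borel spaces, $\nu$ a $\sigma$-finite measure on $\mathcal Y$, and $\Theta\subset\mathbb R^d$ an open set. Functions and kernels are jointly measurable in their state and observation arguments. We use matrix notation: for a measure $\xi$, a kernel $T$ and a function $f$, the product $\xi Tf$ is a number, while $f\xi$ is the kernel $f(x)\xi(dx')$. The constant function one is $\mathbf 1$, and $T(y_{1:n})$ means $T(y_1)\cdots T(y_n)$.

For $\theta\in\Theta$, let $R_\theta(y)$ be non-negative kernels on $\mathcal X$ with $\int R_\theta(y)\mathbf 1\,\nu(dy)=\mathbf 1$. The corresponding model starts from $X_0^{\theta,\lambda}\sim\lambda$. Given the past, $(X_{n+1}^{\theta,\lambda},Y_{n+1}^{\theta,\lambda})$ has law $R_\theta(y)(X_n^{\theta,\lambda},dx')\nu(dy)$. The models of [1] are the case
$$R_\theta(y)(x,dx')=q_\theta(y|x')p_\theta(x'|x)\mu(dx').$$
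The density of $Y^{\theta,\lambda}_{1:n}$ is $q^n_\theta(y_{1:n}|\lambda)=\lambda R_\theta(y_{1:n})\mathbf 1$. For a $\mathcal Y$-valued data process $\{Y_n\}$, put
$$h_n(\theta,\lambda)=-\frac1n\mathbb E\log q_\theta^n(Y_{1:n}^{\theta,\lambda}|\lambda),\qquad l_n(\theta,\lambda)=\frac1n\mathbb E\log q_\theta^n(Y_{1:n}|\lambda).$$
The entropy rate is $\lim h_n$. The relative entropy rate is $-\lim l_n$ minus the entropy rate of the data, when the latter exists.

Fix a weight $V:\mathcal X\to[1,\infty)$. For complex measures, functions and kernels, set
$$\|\xi\|=\int V\,d|\xi|,\qquad \|f\|=\sup_x\frac{|f(x)|}{V(x)},\qquad \|T\|=\sup_x\frac{\|T(x,\cdot)\|}{V(x)}.$$
Let $\mathcal P_M$ be the set of probability measures with $\lambda V\le M$. We fix $x_0\in\mathcal X$ and always take $M\ge V(x_0)+1$. We also fix $\theta_0\in\Theta$ and write $\mathcal O_\delta=\{\eta\in\mathbb C^d:|\eta-\theta_0|<\delta\}$, using the maximum norm.

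**Assumption 2.1.** There are $\delta\in(0,1)$, $K\ge1$, a function $\psi\ge0$, complex kernels $R_\eta(y)$ and complex numbers $g_\eta(y)$ with the following properties.

(i) $g_\eta(y)$ and $R_\eta(y)$ are analytic in $\eta\in\mathcal O_\delta$, the latter in the norm $\|\cdot\|$.

(ii) The real points of $\mathcal O_\delta$ lie in $\Theta$, $R_\eta$ agrees with the model at these points, and $g_{\theta_0}$ is real.

(iii) $|g_\eta(y)|\le\psi(y)$, and $L_\eta(y):=e^{-g_\eta(y)}R_\eta(y)$ satisfies $\|L_\eta(y)\|\le K$.

The optimal filter and its continuation are
$$F_\eta(\xi,y_{1:n})=\frac{\xi L_\eta(y_{1:n})}{\xi L_\eta(y_{1:n})\mathbf 1},$$
defined when the denominator is non-zero. The empty word acts as the identity. A missing subscript means $\eta=\theta_0$.

**Assumption 2.2.** For each $M$ there are $M'\ge M$ and $\varepsilon_n\to0$ such that, for all $\lambda,\lambda'\in\mathcal P_M$, all $n\geq 1$ and all observations:

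(i) $\lambda L(y)\mathbf 1\ge1/M'$ and $F(\lambda,y_{1:n})\in\mathcal P_{M'}$.

(ii) $\|F(\lambda,y_{1:n})-F(\lambda',y_{1:n})\|\le\varepsilon_n\|\lambda-\lambda'\|$.

**Assumption 2.3.** There is a function $\phi$ with $|e^{g_\eta(y)}|\le\phi(y)$ on $\mathcal O_\delta$ and $\int(1+\psi)\phi\,d\nu<\infty$.

**Assumption 2.4.** $\sup_k\mathbb E\psi(Y_k)<\infty$. Moreover, $n^{-1}\sum_{k=0}^{n-1}\mathbb Ef(Y_{k+1:k+j})$ converges whenever $j\ge1$ and $|f(y_{1:j})|\le1+\psi(y_j)$.

**Assumption 2.5.** There are an integer $m\ge1$ and $\beta\in(0,1)$ with the following properties.

(i) For each $\varepsilon>0$ there is $\kappa\in(0,1)$ such that every $L(y_{1:m})$ is a sum $G+E$ of non-negative kernels satisfying
$$u\alpha\le G\le\kappa^{-1}u\alpha,\qquad \|E\|\le\varepsilon .$$
The function $u\ge0$ and the probability measure $\alpha$ may depend on $\varepsilon$ and $y_{1:m}$.

(ii) For each $M$, $\beta^{-n}L(y_{1:n})\mathbf 1(x)$ is bounded away from zero over all $n$, $y_{1:n}$ and $x$ with $V(x)\le M$.

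Assumption 2.1 concerns the parameterization. It bounds integrals of the kernels, whereas [1] bounds their densities pointwise. Assumption 2.2 replaces mixing and involves only $\theta_0$. Ergodicity of the hidden chain is not assumed separately, since it follows (Lemma 6.1).

Assumption 2.3 makes the entropies finite. Assumption 2.4 holds for every stationary process with $\mathbb E\psi(Y_1)<\infty$. Assumption 2.5 is a checkable criterion for Assumption 2.2. Its first part reduces to the mixing condition of [1] when $m=1$, $E=0$ and $u$ is constant.

**Theorem 2.1.** *Under Assumptions 2.1, 2.2 and 2.4, for each $M$ there are a neighborhood $\Theta_M$ of $\theta_0$ and a real-analytic $l:\Theta_M\to\mathbb R$ such that $l_n(\theta,\lambda)\to l(\theta)$ for all $\theta\in\Theta_M$, $\lambda\in\mathcal P_M$.*

**Theorem 2.2.** *Under Assumptions 2.1–2.3, for each $M$ there are a neighborhood $\Theta_M$ of $\theta_0$ and a real-analytic $h:\Theta_M\to\mathbb R$ such that $h_n(\theta,\lambda)\to h(\theta)$ for all $\theta\in\Theta_M$, $\lambda\in\mathcal P_M$.*

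**Theorem 2.3.** *Assumptions 2.1 and 2.5 imply Assumption 2.2.*

*Remark.* If the assumptions hold at every $\theta_0$ with a common $V$, the rates are analytic on all of $\Theta$ and are the same for all $\lambda$ with $\lambda V<\infty$. Indeed, any two such measures lie in a common $\mathcal P_M$.

To state the converse, let $V\equiv1$, and consider a single model $R$ and a real function $g$ such that, for some $\beta\in(0,1)$,
$$\beta\le L(y)\mathbf 1\le1,\qquad L(y)=e^{-g(y)}R(y).\tag{1}$$
The hypotheses of [1] other than mixing give (1), and (1) implies Assumption 2.2(i).

A *restarted version* of $R$ is specified by a set $J$ of non-negative integers, a positive probability vector $\{w_i\}_{i\in J}$ of finite entropy, and probability measures $\{\lambda_i\}_{i\in J}$ on $\mathcal X$. At each step, a label $i\sim w$ and a fair bit $b$ are drawn independently and shown to the observer. Unless $i$ exceeds the previous label by exactly one, the state is redrawn from $\lambda_i$. Then $R$ makes one step. Formally, the state space is $\mathcal X\times J$ and
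$$R^*(y,i,b)\big((x,i'),\cdot\big)=\frac{w_i}2\,\big(\xi R(y)\big)\otimes\delta_i,\qquad \xi=\begin{cases}\delta_x,&i=i'+1,\\ \lambda_i,&\text{otherwise.}\end{cases}\tag{2}$$
Put $g^*(y,i,b)=g(y)+\log(w_i/2)$. A *perturbation of $R$* is a one-parameter family of models which satisfies Assumption 2.1 at $\theta_0=0$ with $V\equiv 1$, and whose kernels and function $g_0$ at $0$ are $R^*,g^*$ for some restarted version.

**Theorem 2.4.** *Under (1), the following are equivalent.*

*(a) $R$ satisfies Assumption 2.2(ii) with $V\equiv1$.*

*(b) The conclusion of Theorem 2.1 holds for every perturbation of $R$ and all i.i.d. data with $\mathbb E\psi(Y_1)<\infty$.*

*If $\mathcal Y$ is finite and $\nu$ is the counting measure, they are also equivalent to:*

*(c) The conclusion of Theorem 2.2 holds for every perturbation of $R$ satisfying Assumption 2.3.*

*When (a) fails, the counterexamples to (b) and (c) can be chosen so that the rate exists and is infinitely differentiable, but its Taylor series at $0$ has zero radius of convergence.*

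The four theorems are proved in Section VII. Theorem 2.4 concerns all perturbations of a model. A particular family may still have analytic rates when (a) fails.

## III. Example: Gaussian Channel with Markov Input

Let the hidden chain take values in $[-1,1]$ and have Lebesgue transition density $p_\theta(x'|x)$. Let
$$Y_n^{\theta,\lambda}=a_\theta X_n^{\theta,\lambda}+b_\theta W_n,$$
where the $W_n$ are i.i.d. standard Gaussian and independent of the chain.

**Assumption 3.1.** The functions $a_\theta,b_\theta$ are positive and real-analytic. For each $\theta_0$, $\inf_{x,x'}p_{\theta_0}(x'|x)>0$, and $p_\theta(x'|x)$ has an analytic continuation to some $\mathcal O_\delta$ that is bounded uniformly in $\eta,x,x'$.

**Corollary 3.1.** *Under Assumption 3.1, $\lim h_n(\theta,\lambda)$ exists, does not depend on $\lambda$, and is real-analytic on $\Theta$. The same holds for $\lim l_n(\theta,\lambda)$ if the data are stationary and $\mathbb EY_1^2<\infty$.*

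In particular, the mutual information rate $h(\theta)-\frac12\log(2\pi eb_\theta^2)$ is jointly analytic in the gain, the noise level and the input parameters.

This model is outside the scope of [1]. As $y\to\infty$, the posterior mass of $(1-t,1)$ tends to one for each $t>0$. Hence the posterior densities are unbounded with respect to every finite reference measure.

## IV. Example: Untruncated State-Space Models

Let $\mathcal X=\mathbb R^{d_x}$ and
$$X_{n+1}^{\theta,\lambda}=A_\theta(X_n^{\theta,\lambda})+B_\theta(X_n^{\theta,\lambda})U_n,$$
with i.i.d. standard Gaussian vectors $U_n$. Let $q_\theta(y|x)$ be the observation density.

Call a vector–matrix pair $(A,B)$ *regular* if, for each $\theta_0$, it continues analytically in the parameter to some $\mathcal O_\delta$, with $A_\eta(x)/(1+|x|)$, $B_\eta(x)$ and $B_\eta^{-1}(x)$ uniformly bounded. Call $\lambda$ *sub-Gaussian* if $\int e^{c|x|^2}\lambda(dx)<\infty$ for some $c>0$.

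**Assumption 4.1.** The pair $(A,B)$ is regular. For each $\theta$ there is a norm on $\mathbb R^{d_x}$ in which $\limsup_{|x|\to\infty}|A_\theta(x)|/|x|<1$.

**Assumption 4.2.** For each $\theta_0$ there are a continuation $q_\eta(y|x)$ and a function $g_\eta(y)$, both analytic on some $\mathcal O_\delta$, with $g_{\theta_0}$ real. Assumption 2.3 holds with $\psi=\sup_\eta|g_\eta|<\infty$. Moreover:

(i) For each $\varepsilon>0$, $e^{-\varepsilon|x|^2}|e^{-g_\eta(y)}q_\eta(y|x)|$ is bounded on $\mathcal O_{\delta'}\times\mathcal X\times\mathcal Y$ for some $\delta'>0$.

(ii) $e^{-g_{\theta_0}(y)}q_{\theta_0}(y|x)$ is bounded away from zero for $y\in\mathcal Y$ and $x$ in any fixed ball.

Assumption 4.1 includes analytically parameterized linear dynamics with spectral radius below one and non-singular noise.

**Corollary 4.1.** *Under Assumptions 4.1 and 4.2, $\lim h_n(\theta,\lambda)$ exists, is the same for all sub-Gaussian $\lambda$, and is real-analytic on $\Theta$. The same holds for $\lim l_n(\theta,\lambda)$ if the data are stationary and $\mathbb E\psi(Y_1)<\infty$ for each $\theta_0$.*

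**Corollary 4.2.** *Assumption 4.2 holds for the following observations of a state $x$.*

*(a) The index of the cell containing $C_\theta(x)+D_\theta(x)W$, for a fixed finite partition of $\mathbb R^{d_y}$ into sets of positive Lebesgue measure. Here $W$ is standard Gaussian and $(C,D)$ is regular. In this case $\psi=0$.*

*(b) The real number $C(x)+b_\theta D(x)W$, where $W$ is Student with $k_\theta$ degrees of freedom. Here $b_\theta,k_\theta$ are positive and real-analytic, $D>0$, and $\log(1+|C(x)|)+|\log D(x)|$ is locally bounded and $o(|x|^2)$. In this case $\psi(y)$ is a multiple of $\log(1+y^2)$.*

Case (a) includes dynamic probit models. Case (b) includes autoregressions in Student noise ($C(x)=x$, $D=1$) and Student-$t$ stochastic volatility ($C=0$, $D(x)=e^{x/2}$). Unless the states are independent, none of these models satisfies the mixing condition of [1], because two distinct Gaussian densities are never comparable up to constants.

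Some restriction on the observations is needed. Take i.i.d. standard Gaussian states, observations $\theta X_n^2+W_n$ with standard Gaussian $W_n$, and data $Y_n\equiv0$. Then $\sqrt{2\pi}\,e^{l(\theta)}=\mathbb Ee^{-\theta^2X_1^4/2}$. Its Taylor coefficient at $\theta^{2k}$ has modulus $(4k-1)!!/(2^kk!)$, so $l$ is not analytic at $0$.

The corollaries of Sections III and IV are proved in Section VIII.

## V. Results Related to Optimal Filter

For a given observation sequence, we write $L_k=L(y_k)$ and $L_{j:k}=L_j\cdots L_k$. Empty products equal the identity $I$. Unnumbered constants are local to each proof.

**Lemma 5.1.** *Let Assumptions 2.1 and 2.5 hold with $m=1$. For each $M$ there are $M'\ge M$, $C<\infty$ and $\rho\in(0,1)$ such that, for all $\lambda,\lambda'\in\mathcal P_M$ and all $y_{1:n}$:*

*(i) $F(\lambda,y_{1:n})\in\mathcal P_{M'}$.*

*(ii) $\|L_{1:n}\|\le C\,\lambda L_{1:n}\mathbf 1$.*

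*(iii) $\|F(\lambda,y_{1:n})-F(\lambda',y_{1:n})\|\le C\rho^n\|\lambda-\lambda'\|$.*

*Proof.* A measure in $\mathcal P_N$ gives mass at least $1/2$ to $\{V\le2N\}$. By Assumption 2.5(ii), there are therefore $c_N\in(0,1]$ with
$$\lambda L_{1:n}\mathbf 1\ge c_N\beta^n\qquad(\lambda\in\mathcal P_N,\ n\ge0).\tag{3}$$
Each part uses the decomposition $L_k=G_k+E_k$ with its own $\varepsilon$ and $\kappa$.

(i) Take $\varepsilon=c_M\beta/(2M)\le\beta/2$. Then $\lambda G_k\mathbf 1\ge c_M\beta-\varepsilon M$, so
$$\lambda u_k\ge\kappa c_M\beta/2.\tag{4}$$
Since $(\lambda u_k)(\alpha_kV)\le\lambda L_kV\le KM$, we have $\alpha_k\in\mathcal P_N$ with $N=2KM/(\kappa c_M\beta)$. Expanding according to the last factor $G_k$ gives
$$L_{1:n}=E_1\cdots E_n+\sum_{k=1}^nL_{1:k-1}G_kE_{k+1}\cdots E_n .$$
With $b_k=\lambda L_{1:k-1}u_k$, it follows that
$$\lambda L_{1:n}V\le M\varepsilon^n+\frac N\kappa\sum_{k=1}^nb_k\varepsilon^{n-k}.$$
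By (3), $\lambda L_{1:n}\mathbf 1\ge c_M\beta^n$, and also $\lambda L_{1:n}\mathbf 1\ge b_k\alpha_kL_{k+1:n}\mathbf 1\ge b_kc_N\beta^{n-k}$. Dividing proves (i) with $M'=M/c_M+2N/(\kappa c_N)$.

(ii) Put $c=c_{M'}\beta$, $\varepsilon=c/(2M')$ and $\lambda_k=F(\lambda,y_{1:k})\in\mathcal P_{M'}$. As in (4), $\lambda_{k-1}u_k\ge\kappa c/2$. Also $u_k\le L_k\mathbf 1\le KV$. Hence, for $f\ge0$ and $A=2K/(\kappa^2c)$,
$$\|L_kf\|\le\kappa^{-1}K\,\alpha_kf+\varepsilon\|f\|\le A\,\lambda_{k-1}L_kf+\varepsilon\|f\|.$$
Apply this successively to $f_k=L_{k+1:n}V$. We have $\|f_n\|=1\le A\lambda_nf_n$ and $\lambda_kf_k=\lambda f_0/(\lambda L_{1:k}\mathbf 1)\le c^{-k}\lambda f_0$. Therefore
$$\|L_{1:n}\|=\|f_0\|\le A\sum_{k=0}^n(\varepsilon/c)^k\lambda f_0\le C'\,\lambda L_{1:n}\mathbf 1,\qquad C'=2AM'.$$

(iii) Take $\varepsilon=\beta^4/(32K^3)$, and give $\mathcal X^2$ the weight $V\otimes V$. For $|f|\le V$, let $\Psi(x,x')=f(x)-f(x')$, so that $\|\Psi\|\le2$. Then
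$$F(\lambda',y_{1:n})f-F(\lambda,y_{1:n})f=\frac{\big((\lambda'-\lambda)\otimes\lambda\big)(L_{1:n}\otimes L_{1:n})\Psi}{(\lambda'L_{1:n}\mathbf 1)(\lambda L_{1:n}\mathbf 1)}.\tag{5}$$
The kernel $L_k\otimes L_k$ preserves antisymmetric functions, and $(u_k\alpha_k)\otimes(u_k\alpha_k)$ annihilates them. In the numerator we may thus replace each $L_k\otimes L_k$ by the difference $T_k$ of these two kernels. This difference satisfies
$$0\le T_k\le(1-\kappa^2)\,G_k\otimes G_k+\bar E_k,$$
where $\bar E_k=L_k\otimes L_k-G_k\otimes G_k\ge0$ and $\|\bar E_k\|\le2K\varepsilon$.

Expand the product of the upper bounds. The terms with at least $n/2$ factors $G_k\otimes G_k$ sum to at most $(1-\kappa^2)^{n/2}L_{1:n}\otimes L_{1:n}$. The remaining terms have total norm at most $2^nK^n(2K\varepsilon)^{n/2}=(\beta^2/2)^n$. By (ii) and (3), the modulus of (5) is at most
$$2M\|\lambda'-\lambda\|\big(C'^2(1-\kappa^2)^{n/2}+c_M^{-2}2^{-n}\big).\qquad\blacksquare$$

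Now let Assumptions 2.1 and 2.2 hold. Fix $M$, take $M'$ from Assumption 2.2, and define
$$\Lambda=\{\lambda\in\mathcal P_{M'}:\ \lambda L(y_{1:n})V\le M'\lambda L(y_{1:n})\mathbf 1\text{ for all }n,\ y_{1:n}\}.$$
This set is closed, contains $\mathcal P_M$, and is preserved by mixtures and by the maps $F(\cdot,y)$. Let $\Lambda_s$ be the convex set of complex measures $\xi$ with $\xi\mathbf 1=1$ and $\operatorname{dist}(\xi,\Lambda)<s$. Using the principal logarithm, put
$$\Phi_\eta(\xi,y_{1:n+1})=g_\eta(y_{n+1})+\operatorname{Log}\big(F_\eta(\xi,y_{1:n})L_\eta(y_{n+1})\mathbf 1\big).$$

**Lemma 5.2.** *There are $\gamma,\sigma_0\in(0,1)$ and $C_1\ge1$ with the following property. For each $\sigma\in(0,\sigma_0]$ there are $s,\delta_1\in(0,\sigma]$ such that, for $\eta\in\mathcal O_{\delta_1}$, $\xi,\xi'\in\Lambda_s$ and $n\ge j\ge0$:*

*(i) $F_\eta(\xi,y_{1:n})$ is well defined and lies in $\Lambda_\sigma$.*

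*(ii) $\|F_\eta(\xi,y_{1:n})-F_\eta(\xi',y_{n-j+1:n})\|\le C_1\gamma^j$.*

*(iii) $\Phi_\eta(\xi,y_{1:n+1})$ is analytic in $(\eta,\xi)$, has modulus at most $C_1+\psi(y_{n+1})$, and satisfies*
$$|\Phi_\eta(\xi,y_{1:n+1})-\Phi_\eta(\xi',y_{n-j+1:n+1})|\le C_1\gamma^j.\tag{6}$$

*Proof.* The derivative of $F_\eta(\cdot,y_{1:n})$ at $\xi$ is $\zeta\mapsto\zeta F'_\eta(\xi,y_{1:n})$, where
$$F'_\eta(\xi,y_{1:n})=\frac{L_\eta(y_{1:n})\big(I-\mathbf 1F_\eta(\xi,y_{1:n})\big)}{\xi L_\eta(y_{1:n})\mathbf 1}.$$
For $\lambda\in\Lambda$ and small $t>0$, the measure $(1-t)\lambda+t\delta_x$ lies in $\mathcal P_{M'+1}$. Apply Assumption 2.2(ii) on that set, divide by $t$, and let $t\to0$. As $\lambda F'(\lambda,y_{1:n})=0$, this gives $\|F'(\lambda,y_{1:n})\|\le(1+M')\varepsilon_n$. Fix $n_0$ for which this bound is at most $1/4$.

By Assumption 2.2(i) and the invariance of $\Lambda$, there is $c>0$ with $\lambda L_{1:n}\mathbf 1\ge2c$ for $\lambda\in\Lambda$ and $n\le n_0$. The Schwarz lemma gives $\|L_\eta(y)-L(y)\|\le2K|\eta-\theta_0|/\delta$. Hence there are $\sigma_0\in(0,\delta)$ and $C\ge1$ such that $\operatorname{Re}\xi L_\eta(y_{1:n})\mathbf 1\ge c$ and
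$$\|F_\eta(\xi,y_{1:n})-F(\lambda,y_{1:n})\|+\|F'_\eta(\xi,y_{1:n})-F'(\lambda,y_{1:n})\|\le C\big(\|\xi-\lambda\|+|\eta-\theta_0|\big)\tag{7}$$
whenever $\lambda\in\Lambda$, $\|\xi-\lambda\|<\sigma_0$, $\eta\in\mathcal O_{\sigma_0}$ and $1\le n\le n_0$. Decrease $\sigma_0$ so that $8C\sigma_0\le1$. Each block map $F_\eta(\cdot,y_{1:n_0})$ is then $\frac12$-Lipschitz on the convex set $\Lambda_{\sigma_0}$.

Set $s=\sigma/(2C)$ and $\delta_1=s/(2C)$. If $t\in\{s,\sigma\}$, $\xi\in\Lambda_t$, and $\lambda\in\Lambda$ satisfies $\|\xi-\lambda\|<t$, then
$$\|F_\eta(\xi,y_{1:n_0})-F(\lambda,y_{1:n_0})\|<t/2+C\delta_1\le t.$$
So block maps preserve both $\Lambda_s$ and $\Lambda_\sigma$. By (7), shorter words map $\Lambda_s$ into $\Lambda_\sigma$. Writing any word as full blocks followed by a shorter word proves (i).

The two measures in (ii) are images of two points of $\Lambda_\sigma$ under the same $\lfloor j/n_0\rfloor$ block maps. Since $\Lambda_\sigma$ has diameter at most $2(M'+1)$, (ii) holds with $\gamma=2^{-1/n_0}$.

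The argument of the logarithm in $\Phi_\eta$ lies in $\{\operatorname{Re}z\ge c,\ |z|\le K(M'+1)\}$. On this set, $\operatorname{Log}$ is bounded and Lipschitz. This gives (iii) after enlarging $C_1$. $\blacksquare$

For real $\theta\in\mathcal O_{\delta_1}$ and $\lambda\in\Lambda$, factorizing the likelihood gives
$$\log q_\theta^n(y_{1:n}|\lambda)=\sum_{k=1}^n\operatorname{Re}\Phi_\theta(\lambda,y_{1:k}).\tag{8}$$
Combined with (6), this shows that
$$q^n(y_{1:n}|\lambda')\ge a\,q^n(y_{1:n}|\lambda)\quad(\lambda,\lambda'\in\Lambda),\qquad a=e^{-C_1/(1-\gamma)}.\tag{9}$$

The next lemma goes in the opposite direction: absence of zeros forces forgetting.

**Lemma 5.3.** *Let $V\equiv1$ and let (1) hold. Suppose that there is $\tau>0$ such that*
$$\lambda(L_1+\Delta_1)\cdots(L_n+\Delta_n)\mathbf 1\ne0\tag{10}$$
*for all probability measures $\lambda$, all $n$ and $y_{1:n}$, and all real kernels with $\|\Delta_k\|\le\tau$. Then Assumption 2.2(ii) holds.*

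*Proof.* We may take $\tau\le\beta$. Scaling the $\Delta_k$ to zero shows that the number in (10) is positive.

Let $n\ge2$ and $T=\prod_{k=2}^{n-1}(L_k+\Delta_k)$. Choose $\Delta_1=\pm\mathbf 1\zeta$ and $\Delta_n=\pm f\delta_{x_0}$ with equal signs, where $\zeta,f$ are real and have norm at most $\tau$. Averaging the two positive numbers gives $\lambda L_1TL_n\mathbf 1+\zeta Tf>0$. Optimizing over $\zeta$ and $f$ yields
$$\|T\|\le\tau^{-2}\lambda L_1TL_n\mathbf 1.\tag{11}$$
Taking $T=L_{2:n-1}$ and using $\|L_k\|\le1$, we obtain
$$\|L_{1:n}\|\le\tau^{-2}\lambda L_{1:n}\mathbf 1.\tag{12}$$
For $n\le1$, (12) follows directly from (1).

Fix $\lambda$ and $y_{1:n}$ with $n\ge2$. Put
$$\lambda_k=F(\lambda,y_{1:k}),\qquad f_k=L_{k+1:n}\mathbf 1,\qquad \Pi_k=\frac{f_k\lambda_k}{\lambda_kf_k}.$$
Each $\Pi_k$ is a projection, and $\Pi_{k-1}L_k=L_k\Pi_k$. By (12), $\|\Pi_k\|\le\tau^{-2}$. We may therefore choose $\Delta_k=tL_k(I-\Pi_k)$ with $t=\tau^3/2$. Then
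$$T=L_{2:n-1}\big(\Pi_{n-1}+(1+t)^{n-2}(I-\Pi_{n-1})\big),\qquad \lambda L_1TL_n\mathbf 1=\lambda f_0.$$
Since $L_1T(I-\Pi_{n-1})L_n=(1+t)^{n-2}L_{1:n}(I-\Pi_n)$, (11) gives
$$\|L_{1:n}(I-\Pi_n)\|\le2\tau^{-4}(1+t)^{2-n}\lambda f_0.$$
Finally,
$$F(\lambda',y_{1:n})-F(\lambda,y_{1:n})=\frac{(\lambda'-\lambda)L_{1:n}(I-\Pi_n)}{\lambda'f_0},$$
and $\lambda f_0\le\tau^{-2}\lambda'f_0$ by (12). So we can take $\varepsilon_n=2\tau^{-6}(1+t)^{2-n}$ for $n\geq 2$, and $\varepsilon_1=2/\beta$. $\blacksquare$

## VI. Results Related to Transition Kernel

Let Assumptions 2.1–2.3 hold, and put $P_\eta=\int R_\eta(y)\nu(dy)$. Since $\|R_\eta(y)\|\le K\phi(y)$, Cauchy's estimates allow the Taylor series of $R_\eta(y)$ to be integrated termwise. Thus $P_\eta$ is analytic. The identity $P_\eta\mathbf 1=\mathbf 1$ holds for real $\eta$, and hence on all of $\mathcal O_\delta$.

**Lemma 6.1.** *On some $\mathcal O_{\delta_2}$ there is an analytic family of complex measures $\pi_\eta$ with $\pi_\eta\mathbf 1=1$, $\pi_\eta P_\eta=\pi_\eta$ and $\pi_{\theta_0}\in\Lambda$. Moreover, $\|\xi P_\eta^n-\pi_\eta\|\to0$ whenever $\|\xi\|<\infty$ and $\xi\mathbf 1=1$.*

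*Proof.* For $\lambda\in\Lambda$, the measure $\lambda P^n=\int q^n(\cdot|\lambda)F(\lambda,\cdot)\,d\nu^n$ is a mixture of elements of $\Lambda$, so it lies in $\Lambda$. The measures
$$\lambda_x=\delta_{x_0}+\frac{\delta_x-\delta_{x_0}}{V(x)}$$
belong to $\mathcal P_M$. Hence $P^nV(x)/V(x)\le\lambda_xP^nV\le M'$, that is, $\|P^n\|\le M'$.

Let $d_k=\sup_{\lambda,\lambda'\in\Lambda}\|(\lambda'-\lambda)P^k\|\le2M'$. By (9), for $\lambda,\lambda'\in\Lambda$,
$$\lambda''=\int\frac{q^n(\cdot|\lambda')-a\,q^n(\cdot|\lambda)}{1-a}F(\lambda',\cdot)\,d\nu^n$$
is again a mixture of elements of $\Lambda$. It satisfies
$$(\lambda'-\lambda)P^n=a\int q^n(\cdot|\lambda)\big(F(\lambda',\cdot)-F(\lambda,\cdot)\big)d\nu^n+(1-a)(\lambda''-\lambda P^n).$$
Lemma 5.2(ii) now gives $d_{n+k}\le M'C_1\gamma^n+(1-a)d_k$. Letting $k\to\infty$ and then $n\to\infty$ shows that $d_k\to0$.

A measure $\zeta$ with $\zeta\mathbf 1=0$ equals $\int(\lambda_x-\delta_{x_0})V(x)\zeta(dx)$, so $\|\zeta P^k\|\le d_k\|\zeta\|$. Choose $k\ge1$ with $d_k\le1/4$, and then $\delta_2$ with $\|P_\eta^k-P^k\|\le1/4$ on $\mathcal O_{\delta_2}$. Since $P_\eta$ preserves zero total mass,
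$$\|\zeta P_\eta^n\|\le C2^{-n/k}\|\zeta\|\qquad(\zeta\mathbf 1=0,\ \eta\in\mathcal O_{\delta_2}).$$
Taking $\zeta=\delta_{x_0}P_\eta-\delta_{x_0}$ shows that $\delta_{x_0}P_\eta^n$ converges uniformly in $\eta$. Its limit $\pi_\eta$ is analytic, invariant and of total mass one. Also $\pi_{\theta_0}\in\Lambda$, because $\Lambda$ is closed. Taking $\zeta=\xi-\pi_\eta$ proves the last claim. $\blacksquare$

## VII. Proof of Main Results

**Proof of Theorem 2.1.** Apply Lemma 5.2 with $\sigma=\sigma_0$. By Assumption 2.4, the limits
$$A_j(\eta)=\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}\mathbb E\,\Phi_\eta(\delta_{x_0},Y_{k+1:k+j+1})$$
exist on $\mathcal O_{\delta_1}$. The averages are analytic and uniformly bounded, so each $A_j$ is analytic by Montel's theorem. For $\lambda\in\mathcal P_M$, (6) gives
$$\limsup_{n\to\infty}\Big|\frac1n\sum_{k=1}^n\mathbb E\,\Phi_\eta(\lambda,Y_{1:k})-A_j(\eta)\Big|\le C_1\gamma^j.$$
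Hence $A_j$ converges uniformly to an analytic function $A$, and the averages in this display converge to $A(\eta)$. By (8), $l=\operatorname{Re}A$ has the required properties at the real points of $\mathcal O_{\delta_1}$. $\blacksquare$

**Proof of Theorem 2.2.** Let $\lambda\in\Lambda$, $\|\xi-\lambda\|<\sigma$ and $|\eta-\theta_0|<\sigma\le\sigma_0$. By the Schwarz lemma,
$$|\xi R_\eta(y)\mathbf 1-\lambda R(y)\mathbf 1|\le\sigma K(1+2M'/\delta)\phi(y).$$
Since $\lambda R(y)\mathbf 1$ is a probability density, we can fix $\sigma$ so small that
$$\int|\xi R_\eta(y)\mathbf 1|\,\nu(dy)\le\gamma^{-1/2}\qquad(\xi\in\Lambda_\sigma,\ \eta\in\mathcal O_\sigma).\tag{13}$$
This uses the fact that $\gamma$ does not depend on $\sigma$. Take the corresponding $s,\delta_1$ from Lemma 5.2. Choose $\delta_3\le\min\{\delta_1,\delta_2\}$ such that $\pi_\eta\in\Lambda_s$ on $\mathcal O_{\delta_3}$.

On this polydisc, put $Q_\eta(y_{1:n})=\pi_\eta R_\eta(y_{1:n})\mathbf 1$. Then
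$$Q_\eta(y_{1:n+1})=Q_\eta(y_{1:n})\cdot F_\eta(\pi_\eta,y_{1:n})R_\eta(y_{n+1})\mathbf 1,$$
so Lemma 5.2(i) and (13) give $\int|Q_\eta(y_{1:n})|\,d\nu^n\le\gamma^{-n/2}$. Define
$$H_j(\eta)=\int Q_\eta(y_{1:j+1})\,\Phi_\eta(\pi_\eta,y_{1:j+1})\,d\nu^{j+1}.$$
The integrand is analytic and is dominated by a multiple of $(1+\psi(y_{j+1}))\prod_k\phi(y_k)$. Thus $H_j$ is analytic.

Invariance of $\pi_\eta$ gives $\int Q_\eta(y_{1:j+2})\nu(dy_1)=Q_\eta(y_{2:j+2})$. Therefore, by (6),
$$|H_{j+1}(\eta)-H_j(\eta)|\le\int|Q_\eta(y_{1:j+2})|\,\big|\Phi_\eta(\pi_\eta,y_{1:j+2})-\Phi_\eta(\pi_\eta,y_{2:j+2})\big|\,d\nu^{j+2}\le C_1\gamma^{j/2-1}.$$
So $H_j$ converges uniformly to an analytic function $H$.

Now let $\theta\in\mathcal O_{\delta_3}$ be real and $\lambda\in\mathcal P_M$. For $k\ge j$, (6) shows that $\mathbb E\,\Phi_\theta(\lambda,Y^{\theta,\lambda}_{1:k+1})$ is within $C_1\gamma^j$ of
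$$\int\big(\lambda P_\theta^{k-j}R_\theta(y_{1:j+1})\mathbf 1\big)\,\Phi_\theta(\pi_\theta,y_{1:j+1})\,d\nu^{j+1}.$$
This is a bounded linear functional of $\lambda P_\theta^{k-j}$, so it tends to $H_j(\theta)$ as $k\to\infty$, by Lemma 6.1. Letting $j\to\infty$ and using (8), we obtain $h_n(\theta,\lambda)\to-\operatorname{Re}H(\theta)$. $\blacksquare$

**Proof of Theorem 2.3.** Inequality (3) uses only Assumption 2.5(ii), and it gives the lower bound in Assumption 2.2(i). Apply Lemma 5.1 to the kernels $L(y_{1:m})$, with $K^m,\beta^m$ in place of $K,\beta$. This gives the other two bounds when $m$ divides $n$. For $j<m$, the maps $F(\cdot,y_{1:j})$ are uniformly bounded and Lipschitz on $\mathcal P_{M'}$, by (3) and $\|L_{1:j}\|\le K^m$. Composing with them covers all $n$. $\blacksquare$

**Proof of Theorem 2.4.** Suppose that (a) holds. Every restarted version satisfies (1), so its one-step filter is $2/\beta$-Lipschitz. After the first step, the label is known. If a later label causes a restart, the filter no longer depends on the initial law. Otherwise it evolves as the filter of $R$. Thus the restarted version satisfies Assumption 2.2, with $2\varepsilon_{n-1}/\beta$ in place of $\varepsilon_n$ (and $\varepsilon_0=1$). Theorems 2.1 and 2.2 give (b) and (c).

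Now suppose that (a) fails. We construct the counterexamples in three steps.

*Step 1: the perturbation.* By Lemma 5.3, for each $j\ge1$ the expression in (10) vanishes for some initial law, some word, and some real kernels of norm at most $(2j)^{-4}$. Index this word and these kernels by an integer interval $J_j\subset[2,\infty)$, leaving gaps between different intervals. We thus have
$$\lambda^{(j)}\prod_{i\in J_j}\big(L(y_i)+\Delta_i\big)\mathbf 1=0.\tag{14}$$
Let $J=\{0\}\cup\bigcup_jJ_j$. For $i\in J_j$, set $\lambda_i=\lambda^{(j)}$, $w_i=\omega_j$ and
$$\Gamma_i(\theta)=(2j\theta)^4\Delta_i^++(2j\theta)^2\Delta_i^-,$$
where $\Delta_i^\pm$ are the Jordan parts of $\Delta_i$. The numbers $\omega_j>0$ are chosen in Step 3 and will satisfy
$$\sum_{i\in J_j}\omega_j\big(1+|\log\omega_j|+|g(y_i)|\big)\le4^{-j}.\tag{15}$$
The label $0$ receives the remaining mass, with $\Gamma_0=0$ and arbitrary $\lambda_0,y_0$.

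The kernel $\Gamma_i(\theta)$ is non-negative for real $\theta$ and has norm at most $2|\theta|^2$ for $|\theta|\le1$. For $i\in J_j$, it equals $\Delta_i$ at $\theta_j=\sqrt{-1}/(2j)$.

By (1), $Z=\int e^gd\nu\le1/\beta$. In (2), replace $R(y)$ by $R^i_\theta(y,b)$, where
$$R^i_\theta(y,1)=R(y)+e^{g(y)}\Gamma_i(\theta),\qquad R_\theta^i(y,0)(x,\cdot)=\big(1-Z\,\Gamma_i(\theta)\mathbf 1(x)\big)R(y)(x,\cdot).$$
The two changes in total mass cancel. For real $|\theta|\le\delta:=\sqrt\beta/2$, these kernels are non-negative and
$$\beta/2\le e^{-g(y)}R^i_\theta(y,b)\mathbf 1\le2.\tag{16}$$
We obtain a perturbation of $R$ with $g_\eta=g^*$ and $\psi=|g^*|$.

For (b), take i.i.d. data distributed as $(y_i,i,1)$ with $i\sim w$. Then $\mathbb E\psi(Y_1)<\infty$ by (15). If $\mathcal Y$ is finite, (15) also gives Assumption 2.3 with $\phi=e^{g^*}$.

*Step 2: the rates.* Split the label sequence into maximal runs of consecutive increasing integers. A run is either $\{0\}$ or an interval $S=\{r,\dots,t\}$ contained in some $J_j$. The probability that such a run $S$ begins at a given time after the first is
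$$f_S=(1-w_{r-1})\,w_r\cdots w_t\,(1-w_{t+1}),$$
where $w_i=0$ off $J$. This number is positive, is at most $\omega_j$, and does not involve the other $\omega$'s. For $z\in(\mathcal Y\times\{0,1\})^S$, define the polynomial
$$Q_S(\theta,z)=\lambda_r\prod_{i\in S}R^i_\theta(z_i)\mathbf 1.$$

Apart from the factors $w_i/2$ and the contribution of the first run, the likelihood is the product of these polynomials over the runs. Given the label at a time $k$ steps from an end of the sample, the probability that its run reaches that end is at most $(\max_iw_i)^k$. By (15) and (16), the first and last runs therefore contribute $O(1)$ to the expected log-likelihood. The same bounds justify dominated convergence over the other runs. Hence, for every initial law, the rates exist and equal
$$l(\theta)=\text{const}+\sum_{j}\sum_{S\subset J_j}f_S\log Q_S\big(\theta,(y_i,1)_{i\in S}\big),$$
$$h(\theta)=\text{const}-\sum_j\sum_{S\subset J_j}f_S2^{-|S|}\sum_zQ_S(\theta,z)\log Q_S(\theta,z).$$
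The second formula is for finite $\mathcal Y$.

*Step 3: the weights.* Fix one of the two series, and call its $j$-th term $T_j$. For any positive weights, $T_1+\dots+T_j$ is a finite sum $\sum_pA_p\log Q_p$, where the $A_p,Q_p$ are polynomials that are positive on $[-\delta,\delta]$. Let $m_p\ge0$ be the order of vanishing of $Q_p$ at $\theta_j$. By (14), some $m_p$ is positive.

Continue this sum along a loop from $0$ that winds once around $\theta_j$ and around no other zero. Its value changes by $2\pi\sqrt{-1}\sum_pm_pA_p(0)\ne0$. Such a loop exists in every open disc centered at $0$ that contains $\theta_j$. Thus the Taylor series of $T_1+\dots+T_j$ has radius at most $1/(2j)$.

Set $k_0=0$ and proceed inductively. Choose $\omega_j$ so small that (15) holds and $|T_j^{(k)}|\le4^{-j}$ on $[-\delta,\delta]$ for all $k\le k_{j-1}$. Then choose $k_j>k_{j-1}$ such that the coefficient of $\theta^{k_j}$ in $T_1+\dots+T_j$ has modulus at least $j^{k_j}+1$.

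The series $\sum_jT_j$ converges uniformly together with each of its derivatives. The terms after the $j$-th change the coefficient of $\theta^{k_j}$ by less than one, so in the full sum this coefficient has modulus at least $j^{k_j}$. The rate is therefore infinitely differentiable, and its Taylor series has radius zero. $\blacksquare$

## VIII. Proof of Corollaries

Suppose that $L_\eta(y)$ has a density, with respect to a fixed $\sigma$-finite measure, that is pointwise analytic in $\eta$. Then the bound $\|L_\eta(y)\|\le K$ implies analyticity in norm. Indeed, by Cauchy's formula and Tonelli's theorem, each Taylor coefficient of order $k$ has norm at most $Kr^{-k}$ for every $r<\delta$. We use this fact below and in Appendix 2. The symbol $\asymp$ means comparability up to positive constants that do not depend on $\eta,x,y$.

**Proof of Corollary 3.1.** Take $V\equiv1$, $s_\eta=a_\eta/b_\eta^2$ and
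$$g_\eta(y)=-\frac{y^2}{2b_\eta^2}+s_\eta|y|-\log(1+|y|).$$
On a small polydisc, $\operatorname{Re}s_\eta$ and $\operatorname{Re}b_\eta^{-2}$ stay in a compact subset of $(0,\infty)$. The continued Gaussian observation density then satisfies
$$\int_{-1}^1|q_\eta(y|x)|\,dx\asymp\big|e^{-y^2/(2b_\eta^2)}\big|\int_{-1}^1e^{xy\operatorname{Re}s_\eta}dx\asymp|e^{g_\eta(y)}|.$$
Together with the bounds on $p$, this gives Assumption 2.1. It also gives Assumption 2.5 with $m=1$, $E=0$ and $\alpha(dx)\propto q_{\theta_0}(y|x)dx$. We can take $\psi=C(1+y^2)$ and $\phi=Ce^{-y^2/C}$ for a large $C$. Theorems 2.1–2.3 now apply. $\blacksquare$

**Proof of Corollary 4.1.** Fix $\theta_0$, and use the norm from Assumption 4.1. The transition density continues as
$$p_\eta(x'|x)=\frac{\operatorname{sign}\det B_{\theta_0}(x)}{(2\pi)^{d_x/2}\det B_\eta(x)}\,e^{-z_\eta^Tz_\eta/2},\qquad z_\eta=B_\eta^{-1}(x)(x'-A_\eta(x)).$$
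Regularity gives $|z_\eta^Tz_\eta|\le C(1+|x|^2+|x'|^2)$. Apply the Schwarz lemma to this exponent. For each $\varepsilon>0$ we obtain a polydisc on which
$$|p_\eta(x'|x)|\le C\,p_{\theta_0}(x'|x)\,e^{\varepsilon(|x|^2+|x'|^2)}.\tag{17}$$

There is $\rho\in(0,1)$ with $|A_{\theta_0}(x)|^2\le\rho^2|x|^2+C$. Since $(s+t)^2\le s^2/\rho+t^2/(1-\rho)$,
$$|A_{\theta_0}(x)+B_{\theta_0}(x)U|^2\le\rho|x|^2+C(1+|U|^2).$$
Hence there is $c_0>0$ such that $\int p_{\theta_0}(x'|x)e^{t|x'|^2}dx'\le Ce^{t\rho|x|^2}$ for $0\le t\le2c_0$.

Let $V(x)=e^{c|x|^2}$ with any $c\in(0,c_0]$. Choose $\varepsilon\in(0,c/3]$ with $(c+3\varepsilon)\rho+2\varepsilon\le c$. By (17) and Assumption 4.2(i), on a small polydisc,
$$\int e^{\varepsilon(|x|^2+|x'|^2)}V(x')\,|L_\eta(y)|(x,dx')\le Ce^{(2\varepsilon+(c+3\varepsilon)\rho)|x|^2}\le CV(x).\tag{18}$$
This proves Assumption 2.1.

Let $G$ be the restriction of $L(y)$ to $\{|x|\le N,\ |x'|\le N\}$. By (18), $\|L(y)-G\|\le Ce^{-\varepsilon N^2}$. On that set, the density of $G$ lies between two positive constants that do not depend on $y$. So Assumption 2.5(i) holds with $m=1$ and $\alpha$ uniform on the ball of radius $N$. Assumption 2.5(ii) follows by retaining only the paths that stay in the unit ball from time one onward.

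Finally, given a sub-Gaussian $\lambda$, choose $c$ small and $M$ large so that $\mathcal P_M$ contains both $\lambda$ and the point mass at the origin. Theorems 2.1–2.3 show that the rates for these two initial laws coincide and are analytic near $\theta_0$. $\blacksquare$

**Proof of Corollary 4.2.** (a) Take $g_\eta=0$. Estimate (17) uses only regularity, so it applies to the density of $C_\eta(x)+D_\eta(x)W$. Integrating over a cell gives $|q_\eta(y|x)|\le K'e^{K''\varepsilon|x|^2}$ for small $\varepsilon$, where $K''$ does not depend on $\varepsilon$. This is Assumption 4.2(i). Part (ii) holds because each cell contains a bounded set of positive measure.

(b) Put $r_\eta=(k_\eta+1)/2$, $s_\eta=1/(k_\eta b_\eta^2)$ and $z=(y-C(x))/D(x)$. Then
$$q_\eta(y|x)=N_\eta D(x)^{-1}(1+s_\eta z^2)^{-r_\eta},$$
where $N_\eta$ is analytic and non-zero. On a small polydisc, $\operatorname{Re}s_\eta$ is bounded below by a positive constant and $\operatorname{Re}r_\eta\ge r_*>1/2$. Hence $|q_\eta(y|x)|\asymp D(x)^{-1}(1+z^2)^{-\operatorname{Re}r_\eta}$.

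Take $g_\eta(y)=-r_\eta\log(1+y^2)$ and $\phi(y)=(1+y^2)^{-r_*}$, so that Assumption 2.3 holds. The ratio $(1+y^2)/(1+z^2)$ and its reciprocal are both at most $2(1+C(x)^2)(1+D(x)^2+D(x)^{-2})$. Therefore
$$\big|\log|e^{-g_\eta(y)}q_\eta(y|x)|\big|\le K'\big(1+\log(1+|C(x)|)+|\log D(x)|\big).$$
This gives both parts of Assumption 4.2. $\blacksquare$

## Appendix 1

We show that a one-sided Doeblin condition cannot replace Assumption 2.2. Let $\mathcal X=[0,1]$, $\mathcal Y=\{0,1\}$ and $g=0$. At each step, the state stays put with probability $4/5$ and is otherwise redrawn uniformly. Let $q(1|x)=(2-\sqrt x)/3$. Then (1) holds, and $L(y)(x,dx')\ge dx'/15$.

Put $T=\frac{15}8L(1)$ and $f(x)=x^{-1/2}$. A direct computation gives $Tf=f-1/8$ on $(0,1]$. Hence $\sum_nT^n\mathbf 1(1)\le8$, and so $T^n\mathbf 1(1)\to0$. On the other hand, the paths that stay at $0$ give $T^n\mathbf 1(0)\ge1$. Thus (9) fails for every $a>0$, and so does Assumption 2.2(ii) with $V\equiv1$.

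The proof of Theorem 2.4 now produces perturbations whose entropy rate or log-likelihood rate is not analytic. For real parameters, each of their normalized kernels still dominates $1/30$ times a probability measure that does not depend on the starting state.

## Appendix 2

We derive Theorems II.1 and II.2 of [1]. Roman numerals, and the symbols $\hat r_\eta,\varphi_\eta,\lambda_\theta,\varepsilon,\gamma,\phi,\psi$, refer here to that paper. Its reference measure $\mu$ is taken to be finite, as its proofs require.

Fix $\theta_0$, take $V\equiv1$, and set $R_\eta(y)(x,dx')=\hat r_\eta(y,x'|x)\mu(dx')$. On a small polydisc, the non-vanishing function $\varphi_\eta(y)|\varphi_{\theta_0}(y)|/\varphi_{\theta_0}(y)$ has an analytic logarithm $g_\eta(y)$ that is real at $\theta_0$. Assumption II.2 gives $|\operatorname{Re}g_\eta|\le\psi$. The Borel–Carathéodory inequality, applied on complex lines through $\theta_0$, then gives $|g_\eta|\le5\psi$ on the polydisc of half the radius. Also $\|L_\eta(y)\|\le\mu(\mathcal X)$. So Assumption 2.1 holds with $5\psi$ in place of $\psi$.

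Assumption II.3 gives $L(y)\mathbf 1\ge\gamma$, and hence Assumption 2.5(ii) with $\beta=\gamma$. Assumption II.1 gives Assumption 2.5(i) with $m=1$, $E=0$, $\kappa=\varepsilon^2$ and $\alpha\propto\lambda_{\theta_0}(\cdot|y)$. Assumptions II.2(v) and II.4 give Assumption 2.3.

Under Assumption II.5, $\mathbb E\psi(Y_k)$ is bounded in $k\ge1$. For $|f(y_{1:j})|\le1+5\psi(y_j)$, we have $\mathbb Ef(Y_{k+1:k+j})=\mathbb E\bar f(X_k)$ with a bounded function $\bar f$. This converges by uniform ergodicity, so Assumption 2.4 holds. Theorems 2.1–2.3 and the remark following them now yield both theorems of [1].
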